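# Avalanches of Eulerian walkers on the square lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Eulerian walkers model, or rotor-router model, is a relative of the abelian sandpile whose steady state is the uniform spanning tree. A walker crossing the system repeatedly destroys and restores the tree, and the intervals during which the tree is broken are its avalanches. Simulations from 1996 suggested that their durations follow a power law with exponent near $7/4$, and Povolotsky, Priezzhev and Shcherbakov raised the problem of deriving the exponent. We solve this problem: for clockwise rotors on the square lattice the exponent is $13/8$, with tail bounds that are sharp up to constants. The same exponent governs the moments of the duration for every other rotor mechanism.

## 1. Introduction

Priezzhev, Dhar, Dhar and Krishnamurthy [15] proposed Eulerian walkers as a model of self-organized criticality. The same dynamics is studied in combinatorics and probability under the name of rotor-routing (see [7] for a survey). Each site of an $N\times N$ box carries an arrow, or rotor. A walker is dropped at a random site, and until it leaves the box it repeatedly turns the rotor at its position by $90^\circ$ clockwise and follows it. Then the next walker is dropped.

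In the steady state, the rotors left behind by each walker form a uniform spanning tree directed toward the boundary. While a walker is under way, however, the rotors may contain a cycle. A maximal interval of time during which they do is called an *avalanche*. One walker produces many avalanches, with durations ranging from one step to order $N^2$.

**Question 1.** Does the duration of an avalanche in the steady state follow a power law $t^{-\tau}$, and if so, what is $\tau$?

The value $\tau\approx1.75$ is reported in [15]. It comes from simulations of Shcherbakov, Papoyan and Povolotsky [17], who measured $1.75\pm0.1$ for both the duration and the number of visited sites, under two different dynamical rules. Povolotsky, Priezzhev and Shcherbakov [14] showed that an avalanche consists of the reversal of one or two cycles. They also gave a scaling argument that the *first* avalanche of a walker has exponent $2$. They left Question 1 open, the obstacle being that successive avalanches of one walker are correlated.

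To our knowledge the question has remained open since. The recent theorem of Bou-Rabee and Peres [4] on Eulerian walkers concerns the range of a walker among independent rotors, far from the steady state. For the planar abelian sandpile the avalanche exponent is unknown, and even the finiteness of avalanches was proved only recently [3].

Let $A_N(t)$ be the expected number of avalanches of duration at least $t$ produced by one walker in the steady state. The duration $D$ of a typical avalanche has the law $\mathbb P_N(D\ge t)=A_N(t)/A_N(1)$. We show that $\tau=13/8$, in the following cumulative form.

**Theorem 2.** *For clockwise rotors there are constants $c,C>0$ such that, for all $N\ge2$ and all integers $1\le t\le cN^2$,*
$$c\,N^{5/4}t^{-5/8}\le A_N(t)\le C\,N^{5/4}t^{-5/8}.$$
*In particular $\mathbb P_N(D\ge t)\asymp t^{-5/8}$ in this range. The same holds with the number of distinct visited sites in place of the duration.*

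A power law with exponent $\tau$ and cutoff $N^2$ has $q$-th moment $N^{2(q+1-\tau)}$ when $q>\tau-1$. Measured through moments, the value $13/8$ does not depend on how the rotors turn.

**Theorem 3.** *Let each rotor run through its four directions in an arbitrary cyclic order, which may vary from site to site. Then $\mathbb P_N(D\ge t)\le Ct^{-5/8}\log^{16}(2t)$ for all $t\ge 1$, and for every fixed $q>0$,*
$$\mathbb E_N[D^q]=N^{\max(0,\;2q-5/4)+o(1)}\qquad(N\to\infty).$$

We do not prove a matching lower bound at each fixed $t$ in this generality.

The proofs have three main ingredients. The first disposes of the correlations. By the periodicity of rotor-routing on unicycles, the acyclic states met by all walkers dropped at one site are in bijection with certain two-component spanning forests carrying a marked boundary edge (Proposition 5). An avalanche becomes an excursion of an Euler tour away from the boundary of one component.

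The second is an estimate for that boundary. Proposition 12 shows that it occupies about $(N/r)^{5/4}$ squares of side $r$. We deduce this from known results on loop-erased random walk, using stochastic domination between boundary conditions.

Third, each of these squares accounts for about one avalanche of duration $r^2$, which gives the count $(N/\sqrt t)^{5/4}$. For clockwise rotors this comes from the reversal of planar cycles, which identifies avalanches with the trees of a dual spanning forest (Proposition 8). For other mechanisms we show that the branching pattern of the rotors locates the walker, and that this pattern rarely changes (Lemmas 14 and 15).

## 2. Definitions and notation

Distances are measured in the $\ell^\infty$ norm $|\cdot|$ unless stated otherwise, and $Q(z,r)=\{w\in\mathbb Z^2:|w-z|\le r\}$. We identify a face of $\mathbb Z^2$ with its center, use the same notation on the dual lattice, and put $z^*=z+(\frac12,\frac12)$. The letters $c,C$ denote positive absolute constants whose values may change, and $\asymp$ means equality up to such constants.

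Let $\Lambda=\{1,\dots,N\}^2$ with $N\ge2$. Let $G$ be the graph obtained from $\mathbb Z^2$ by contracting $\Lambda^c$ to one vertex $s$, the *sink*. A site of $\Lambda$ is *central* if its distance from $\Lambda^c$ is at least $N/4$.

**The Eulerian walkers model.** A *mechanism* is a cyclic order on the four outgoing edges at each site. A *rotor configuration* selects one outgoing edge at each site. In one step, the rotor at the walker's position advances to the next edge, and the walker crosses that edge. The walker stops at $s$.

A configuration is *acyclic* if it has no directed cycle; two neighbors pointing at each other count as a cycle. Acyclic configurations are the spanning trees of $G$, directed toward $s$. Running a walker from a site $v$ to the sink permutes the spanning trees, and these permutations generate a transitive group [7, §3]. Hence, when walkers are dropped at independent uniform sites, the unique stationary law on trees is uniform.

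**Avalanches.** A time $k$ is *cyclic* if the configuration after $k$ steps has a directed cycle. An *avalanche* is a maximal interval of cyclic times, and its *duration* is the number of times in it.

Let $A_{N,v}(t)$ be the expected number of avalanches of duration at least $t$ for a walker dropped at $v$ on a uniform spanning tree. Then $A_N(t)=N^{-2}\sum_v A_{N,v}(t)$. By the ergodic theorem, $A_N(t)/A_N(1)$ is the long-run proportion of avalanches that last at least $t$ steps.

**Rooted forests and random walk.** A spanning forest is *rooted at* $K$ if each of its trees contains exactly one vertex of $K$. We use the following standard facts.

* **(F1)** Wilson's algorithm generates the uniform forest rooted at $K$ by successively adding loop-erased random walks, each stopped on hitting $K$ or an earlier branch. If the walks are driven by independent stacks of instructions at the vertices, the output does not depend on the order of the starting points [18]. A uniform tree conditioned to contain a given subtree is that subtree together with a uniform forest rooted at its vertices.
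* **(F2)** Identifying vertices of a finite connected graph stochastically decreases the edge set of its uniform spanning tree [6], [12, Chapters 4 and 10].
* **(F3)** There is $c_0>0$ such that for every integer $m\ge1$, if a connected set meets both $Q(u,m)$ and $Q(u,3m)^c$, then simple random walk from $u$ hits it before leaving $Q(u,3m)$ with probability at least $c_0$ [2, Proposition 2.4].

Let $g$ be the inverse of the Dirichlet Laplacian of $\Lambda$, extended by zero outside $\Lambda$. Random walk from $w$ hits $v$ before $\Lambda^c$ with probability $g(v,w)/g(v,v)$, and $4\sum_w g(v,w)$ is the mean exit time from $v$. We have $g(v,v)\le C\log N$, and $g(v,w)\le C\log(2N/|v-w|)$ for distinct $v,w\in\Lambda$.

**Loop-erased random walk.** Let $\gamma_v$ be the path from $v$ to $s$ in the uniform spanning tree of $G$. Its length satisfies
$$\mathbb E|\gamma_v|\le CN^{5/4}\ \text{ for all }v,\qquad \mathbb E|\gamma_v|\ge cN^{5/4}\ \text{ for central }v.\tag{1}$$
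Next, run two independent random walks from the origin until they leave the Euclidean ball of radius $n$, and loop-erase the first. Let $\mathrm{Es}(m,n)$ be the probability that the second walk avoids the part of this loop-erasure from its last visit to the ball of radius $m$ onward. Then
$$\mathrm{Es}(m,n)\le C(m/n)^{3/4}\qquad(1\le m\le n).\tag{2}$$

These exponents are due to Kenyon [10]. The sharp forms above rest on Lawler's result [11] that the mean length of loop-erased walk in the ball of radius $n$ is $\asymp n^{5/4}$; see also [1]. With [2, Theorems 1.1 and 1.2] this gives (1). By [2] the same mean length is $\asymp n^2\mathrm{Es}(n)$, where $\mathrm{Es}(n)$ is the probability of avoiding the whole loop-erasure after time $0$. Then (2) follows from Masson's relation $\mathrm{Es}(n)\asymp\mathrm{Es}(m)\mathrm{Es}(m,n)$ [13, Propositions 5.2 and 5.3].

## 3. Waves and Euler tours

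**Waves.** Following the sandpile terminology of [8], we call a two-component spanning forest $F$ of $G$ a *wave*. Let $S=S(F)$ be the vertex set of the component not containing $s$. Let $\partial S$ be the set of directed edges of $\mathbb Z^2$ leading out of $S$. Both $S$ and $\mathbb Z^2\setminus S$ are connected. We also write $S$ for the subgraph that it induces.

Let $\kappa$ be the number of spanning trees of $G$, and let $\mu_v$ give mass $1/\kappa$ to each wave with $v\in S$. By the matrix–tree theorem, $\mu_v$ is $g(v,v)$ times the law of the uniform forest rooted at $\{v,s\}$. In particular $\mu_v(w\in S)=g(v,w)$. Deleting one edge of $\gamma_v$ from a spanning tree produces each pair $(F,e)$ with $v\in S$ and $e\in\partial S$ exactly once. This gives the familiar identity (compare [9])
$$\int|\partial S|\,d\mu_v=\mathbb E|\gamma_v|.\tag{3}$$

**Unicycles and tours.** Let $H_S$ be the directed graph on $S$ in which every site keeps its four outgoing edges and their cyclic order, but each edge of $\partial S$ is turned into a self-loop. This graph is Eulerian. A *unicycle* is a rotor configuration with exactly one directed cycle, together with a position of the walker on that cycle. A step takes unicycles to unicycles, and the resulting dynamics is periodic.

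**Lemma 4** ([7, Lemma 4.9]). *On an Eulerian directed graph with $m$ edges, a walker started from a unicycle crosses every edge exactly once in its first $m$ steps, and the initial unicycle is then restored.*

We call an orbit of unicycles on $H_S$ a *tour*. A unicycle on $H_S$ is the same as a triple $(U,x,e)$. Here $x$ is the walker's position, $e$ is the rotor at $x$, and $U$ is the spanning tree of $S$ formed by the other rotors. Each tour has $4|S|$ states, so there are as many tours as spanning trees of $S$. Write $\mathbb E_S$ for the average over tours. For any function $\varphi$,
$$\mathbb E_S\sum_{\text{states of the tour}}\varphi=\sum_{x\in S}\ \sum_{e\text{ leaving }x}\mathbb E\,\varphi(U,x,e),\tag{4}$$
where $U$ on the right is a uniform spanning tree of $S$.

A unicycle is *marked* if its cycle is a self-loop. Equivalently, the preceding step used a self-loop. An *excursion* consists of a marked state and the unmarked states that follow it, up to the next marked state. Its *duration* is its number of unmarked states, which may be zero.

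**Proposition 5.** *For every mechanism, every $v\in\Lambda$ and every $t\ge1$,*
$$A_{N,v}(t)=\int\mathbb E_S\,\#\{\text{excursions of duration}\ge t\}\,d\mu_v.$$

*Proof.* Consider pairs $(T,x)$, where $T$ is a spanning tree of $G$ and $x$ lies on its path from $v$ to $s$. Let $\mathcal X$ be the set of such pairs with $x\ne s$, and $\mathcal Y$ the set with $x\neq v$. Let $\mathcal W$ be the set of pairs $(F,e)$ with $v\in S(F)$ and $e\in\partial S(F)$. Deleting the edge of the path that leaves $x$ is a bijection $\mathcal X\to\mathcal W$. Deleting the edge of the path that enters $x$ is a bijection $\mathcal Y\to\mathcal W$.

Suppose the system is in the state $(T,x)\in\mathcal X$, corresponding to $(F,e)$. Then $S$ consists of $x$ and its descendants in $T$, and the rotors in $S$ form a marked unicycle of $H_S$. The walker on $G$ makes the same steps as the walker on $H_S$ until it first uses an edge $e'\in\partial S$. At all intermediate times every rotor of $S$ points into $S$, so these times are cyclic. Once $e'$ is used, the configuration is a spanning tree $F'+e'$ with $S(F')=S$, and the walker is at the head of $e'$. Thus the excursion gives an avalanche of the same duration, unless this duration is zero.

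By Lemma 4, passing to the next marked state is a permutation $(F,e)\mapsto(F',e')$ of $\mathcal W$. Hence passing to the next acyclic state is a bijection $\Phi:\mathcal X\to\mathcal Y$. It strictly enlarges the set of descendants of the walker's position. So iterating $\Phi^{-1}$ from any element of $\mathcal X$ leads to a unique state $(T_0,v)$. (This backward retracing along the tree path also underlies the invertibility of rotor-routing in [7, §3].)

It follows that, as $T_0$ ranges over all spanning trees, the walkers started from $(T_0,v)$ meet each element of $\mathcal X$ exactly once in total. Therefore $\kappa A_{N,v}(t)$ counts the pairs $(F,e)\in\mathcal W$ whose excursion has duration at least $t$. Given $S$, the restriction of $F$ to $S$ is a uniform spanning tree, and (4) finishes the proof. ∎

The proof and Lemma 4 also show that an avalanche visits each site at most four times. Hence $D\le4N^2$, and the number of visited sites lies between $D/4$ and $D$.

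**Corollary 6.** *For every mechanism, $A_N(1)\asymp N^{5/4}$ and $\mathbb E_N[D]\asymp N^{3/4}$.*

*Proof.* An excursion starting with rotor $e\in\partial S$ has positive duration exactly when the successor of $e$ is not in $\partial S$. If $|S|\ge2$, each site has at most three edges in $\partial S$, and if it has any then one of them has this property. In particular $A_N(1)>0$, so we may assume that $N$ is large.

Waves with $S=\{v\}$ contribute at most $1$ to (3). Thus
$$\tfrac13(\mathbb E|\gamma_v|-1)\le A_{N,v}(1)\le\mathbb E|\gamma_v|,$$
and (1) gives the first claim. The expected total duration of the avalanches of a walker dropped at $v$ is
$$\int(4|S|-|\partial S|)\,d\mu_v=4\sum_w g(v,w)-\mathbb E|\gamma_v|.$$
Its average over $v$ is $\asymp N^2$, which gives the second claim. ∎

**Clockwise rotors and the dual forest.** For the rest of this section the mechanism is clockwise. The next lemma is due to Povolotsky, Priezzhev and Shcherbakov [14, Proposition 1]. It was extended to planar graphs in [7, Corollary 4.11], and to separating cycles of ribbon graphs by Chan, Church and Grochow [5, §3]. We recall the argument of these papers, since we need the number of steps.

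**Lemma 7.** *Suppose the cycle $\Gamma$ of a unicycle on $H_S$ is a clockwise polygon enclosing $a$ faces. After $4a$ steps, all along edges on or inside $\Gamma$, the walker is back at its starting point, $\Gamma$ is reversed, and all other rotors are as before.*

*Proof.* All sites inside $\Gamma$ belong to $S$, since $\mathbb Z^2\setminus S$ is connected. Restrict the rotors to the graph formed by $\Gamma$ and its interior, which has $4a+|\Gamma|$ directed edges. Start there from the state with $\Gamma$ reversed. At each site of $\Gamma$, the counterclockwise edge is immediately followed by the clockwise edge in the restricted cyclic order. So the first $|\Gamma|$ steps go once around $\Gamma$ and produce the given unicycle.

By Lemma 4, the next $4a$ steps lead back to the reversed state. They use no clockwise edge of $\Gamma$, so no rotor skips a deleted edge. Hence they are also the steps taken on $H_S$. ∎

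Let $K_S$ be the set of faces of $\mathbb Z^2$ with a corner outside $S$. It is connected and has finite complement. The remaining faces are exactly the bounded faces of the plane graph $S$. For a spanning tree $U$ of $S$, the duals of the edges of $S$ not in $U$ form a forest $U^*$ rooted at $K_S$. By planar duality, $U^*$ is uniform when $U$ is.

A *boundary face* has corners both in $S$ and outside $S$. Only boundary faces can be roots of nontrivial trees of $U^*$. We write $B(f)$ for the set of faces in the tree rooted at $f$, including $f$. The corners of a boundary face that lie in $S$ are consecutive, because $S$ and its complement are connected. So sending $e\in\partial S$ to the face on its right is a bijection onto the boundary faces.

**Proposition 8.** *Let $(U,x,e)$ be a marked unicycle, and let $f$ be the face to the right of $e$. Its excursion visits only corners of faces in $B(f)$, and has duration*
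$$4(|B(f)|-1)+j,$$
*where $j+1\in\{1,2,3\}$ is the number of corners of $f$ in $S$.*

*Proof.* Label the corners of $f$ counterclockwise as $x_0=x,x_1,x_2,x_3$. Then $e$ points to $x_3$, which we also call $x_{-1}$, and the corners in $S$ are $x_0,\dots,x_j$. We claim that for $0\le i\le j$ the excursion reaches the following state: the walker is at $x_i$, its rotor points to $x_{i-1}$, and the other rotors form $U$ directed toward $x_i$.

This holds at the start for $i=0$. From the state with index $i<j$, the next step takes the walker to $x_{i+1}$. If $x_ix_{i+1}\in U$, we have reached the state with index $i+1$. Otherwise this edge closes a polygon $\Gamma_i$ with the path of $U$ from $x_{i+1}$ to $x_i$. The face $f$ lies to the left of $\Gamma_i$, and it lies outside $\Gamma_i$ because $x_3\notin S$. So $\Gamma_i$ is clockwise. By Lemma 7, the state with index $i+1$ is reached after four more steps per enclosed face. This proves the claim. From the state with index $j$, the next step uses an edge of $\partial S$ and ends the excursion.

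The only edge of $U^*$ crossing $\Gamma_i$ is the dual of $x_ix_{i+1}$. Hence the faces inside $\Gamma_i$ are exactly those whose path in $U^*$ reaches $f$ across that side. These sets partition $B(f)\setminus\{f\}$, and adding up the steps gives the formula. ∎

## 4. Spanning forests and wave boundaries

This section does not involve the rotors. Its aim is to count the sites near the boundary of a wave. We begin with a version of a standard argument, going back to Schramm [16], in which Wilson's algorithm is run from finer and finer grids.

**Lemma 9.** *Let $r\ge1$ be an integer. Let $K\subset\mathbb Z^2$ have finite complement, and suppose each vertex of $K\cap Q(z,2r)$ is joined within $K$ to $Q(z,2r)^c$. Let $K'\subset K\setminus Q(z,2r)$. Let $h$ be the maximum, over $w\in Q(z,2r)$, of the probability that random walk from $w$ first enters $K$ in $K'$. In the uniform forest rooted at $K$, consider the trees that are rooted in $K'$ and meet $Q(z,r)$.*

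*(a) Their expected number is at most $Ch$.*

*(b) For each $\delta>0$ there is a set $P\subset Q(0,2r)$, depending only on $r$ and $\delta$, such that with probability at least $1-\delta$ all of these trees meet $z+P$. The size of $P$ is bounded in terms of $\delta$ alone.*

*Proof.* Put $r_j=r(1+2^{-j})$ and $m_j=\lceil r4^{-j}\rceil$, and let $J$ be the first index $j\geq 0$ with $m_j=1$. Let $P_j=(z+m_j\mathbb Z^2)\cap Q(z,r_j)$. Then $|P_j|\le25\cdot16^j$ and $P_J\supset Q(z,r)$.

Run Wilson's algorithm from the points of $P_0,\dots,P_J$ in this order. Call a walk *successful* if it is stopped at a vertex of $K'$. Each tree under consideration contains the starting point of a successful walk.

A walk from $P_0$ is successful with probability at most $h$. Now take a walk from $P_{j+1}$, where $j<J$. Follow it through $k_j=\lfloor2^{j-4}\rfloor$ successive exits from squares of radius $3m_j$, each centered at its current position. Each exit displaces it by at most $4m_j\le8r4^{-j}$. The total is at most $r_j-r_{j+1}$, so the walk and all these squares stay in $Q(z,r_j)$.

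The center of each square is within $m_j$ of a point of $P_j$. That point is already joined to $Q(z,2r)^c$ through earlier branches and $K$. By (F3) and the strong Markov property, the walk is successful with probability at most $(1-c_0)^{k_j}h$.

The series $\sum_j16^{j+1}(1-c_0)^{k_j}$ converges, which gives (a). For (b), choose $k$ depending only on $\delta$ so that the expected number of successful walks after stage $k$ is at most $\delta$. Then take $z+P=\bigcup_{j\le \min(k,J)}P_j$. ∎

**Corollary 10.** *For $0<\rho\le N$ we have $\mu_v(S\not\subset Q(v,\rho))\le C\log(2N/\rho)$.*

*Proof.* For $\rho<8$, use the total mass $g(v,v)$. For $\rho\geq 8$, the event forces $S$ to meet one of boundedly many squares $Q(z,\lfloor\rho/4\rfloor)$ with $|z-v|=\lfloor\rho\rfloor$. Apply Lemma 9(a) to each, with $K=\{v\}\cup\Lambda^c$ and $K'=\{v\}$. Here $h\le C\log(2N/\rho)/g(v,v)$. ∎

A set is *split* if it meets both $S$ and its complement. Put
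$$p(z,r)=\mu_v\bigl(Q(z,r)\text{ is split}\bigr).$$
Part (a) of the next lemma will give both of our estimates. Comparison with a large square gives an upper bound on $p$, and comparison with $Q(z,1)$ gives a lower bound.

**Lemma 11.** *Let $1\le r\le R$ be integers.*

*(a) If $Q(z,R)\subset\Lambda\setminus\{v\}$, then $p(z,r)\le C(r/R)^{3/4}p(z,R)$.*

*(b) If $Q(z,5R)\subset\Lambda\setminus\{v\}$, and $P$ is given by Lemma 9(b) for $R$ and $\delta$, then*
$$\mu_v\bigl(Q(z,R)\text{ is split and }S\cap(z+P)=\emptyset\bigr)\le\delta\,p(z,5R).$$

*Proof.* Let $\Omega$ be the Euclidean lattice ball of radius $n$ about $z$, where $Q(z,n+1)\subset\Lambda\setminus\{v\}$. Let $E$ be the set of edges with an endpoint in $\Omega$. For a decreasing event $\mathcal E$ on subsets of $E$, let $\pi(\mathcal E)$ be its probability in the uniform forest rooted at $\Omega^c$. We claim that
$$\mu_v(\Omega\text{ is split and }F\cap E\in\mathcal E)\le\pi(\mathcal E)\,p(z,n+1).\tag{5}$$

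If $\Omega$ is split, then both $v$ and $s$ are joined to the outer vertex boundary of $\Omega$ in $F\setminus E$. This last event is determined by $F\setminus E$, and it implies that $Q(z,n+1)$ is split. Given $F\setminus E$, the set $F\cap E$ is a uniform spanning tree of the graph with edge set $E$ in which some outer boundary vertices are identified. Identifying all of them can only make $\mathcal E$ more likely, by (F2). This proves (5).

For (a) we may assume $R\ge100r$, since $p(z,r)\le p(z,R)$. Take $n=R-1$, and let $\mathcal E$ be the event that $Q(z,r)$ is not contained in one component. Here components are taken in $\mathbb Z^2$, with no identifications.

To bound $\pi(\mathcal E)$, first sample the branch $\beta$ from $z$ to $\Omega^c$. Lemma 9(a), with $K=\beta\cup\Omega^c$ and $K'=\Omega^c\setminus\beta$, gives $\pi(\mathcal E)\le C\,\mathbb Eh$. Let $u(w)$ be the probability that a walk from $w$, stopped on leaving $\Omega$, avoids the part of $\beta$ from its last visit to the Euclidean ball of radius $10r$ about $z$ onward. Then $u$ is nonnegative and harmonic in the concentric ball of radius $9r$. By Harnack's inequality,
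$$h\le\max_{Q(z,2r)}u\le Cu(z).$$
Since $\mathbb Eu(z)=\mathrm{Es}(10r,n)$, part (a) follows from (2) and (5).

For (b), take $n=4R$, and let $\mathcal E$ be the event that some site of $Q(z,R)$ is not connected to $z+P$. Lemma 9(b) with $K=K'=\Omega^c$ gives $\pi(\mathcal E)\le\delta$, and we apply (5). ∎

The *depth* of a site of $S$ is its distance from $\mathbb Z^2\setminus S$.

**Proposition 12.** *(a) For every $v$ and every integer $1\le r\le100N$,*
$$\int\#\{z\in S:\operatorname{depth}(z)\le r\}\;\mathbf 1\{S\not\subset Q(v,r/100)\}\,d\mu_v\le CN^{5/4}r^{3/4}.$$
*(b) For central $v$ and every integer $1\le R\le cN$,*
$$\int\#\{z\in S:\operatorname{depth}(z)\le3R\}\,d\mu_v\ge cN^{5/4}R^{3/4}.$$

*Proof.* For $z\in\Lambda$, let $d(z)$ be the distance from $z$ to $\{v\}\cup\Lambda^c$. Suppose $d(z)\ge2r$. If $Q(z,\lfloor d(z)/2\rfloor)$ is split, then $S\not\subset Q(v,|z-v|/3)$. So Lemma 11(a) and Corollary 10 give
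$$p(z,r)\le C\bigl(r/d(z)\bigr)^{3/4}\log\frac{2N}{|z-v|}.$$
At most $CN$ sites have any given value of $d$, and $\sum_{z\ne v}\log^7(2N/|z-v|)\le CN^2$. For $0<\varepsilon\le1$, Hölder's inequality with exponents $7/6$ and $7$ therefore yields
$$\sum_{2r\le d(z)\le\varepsilon N}p(z,r)\le Cr^{3/4}\bigl(N(\varepsilon N)^{1/8}\bigr)^{6/7}N^{2/7}=C\varepsilon^{3/28}N^{5/4}r^{3/4}.\tag{6}$$

If $z$ has depth at most $r$, then $Q(z,r)$ is split. So (6) with $\varepsilon=1$ bounds the contribution to (a) of the sites with $d(z)\ge2r$. There are at most $CNr$ other sites. By Corollary 10 they contribute at most $CNr\log(200N/r)\le CN^{5/4}r^{3/4}$. This proves (a).

In (b) we may assume that $N$ is large, by decreasing $c$. By (1) and (3),
$$4\sum_{z\in\Lambda}p(z,1)\ge\mathbb E|\gamma_v|\ge cN^{5/4}.$$
The sites with $d(z)\le1$ contribute at most $CN\log N$. By (6), we can thus fix $\varepsilon>0$ so that the set $Z=\{z:d(z)>\varepsilon N\}$ satisfies $\sum_{z\in Z}p(z,1)\ge cN^{5/4}$. For $R\le\varepsilon N/10$, Lemma 11(a) and (6) give constants $c_1,C_1$ with
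$$\sum_{z\in Z}p(z,R)\ge c_1N^{5/4}R^{3/4},\qquad\sum_{z\in Z}p(z,5R)\le C_1N^{5/4}R^{3/4}.$$
Now Lemma 11(b), with $\delta=c_1/(2C_1)$, shows that
$$\int\#\{z\in Z:Q(z,R)\text{ is split and }S\cap(z+P)\ne\emptyset\}\,d\mu_v\ge\tfrac12c_1N^{5/4}R^{3/4}.$$
For each $z$ counted here, any site of $S\cap(z+P)$ has depth at most $3R$. A given site arises from at most $|P|\le C$ choices of $z$, and (b) follows. ∎

## 5. Deep excursions and the avalanche exponent

A tour spends exactly four steps at each site. Hence Proposition 12 already limits the number of long excursions that stay near the boundary of $S$. What could still go wrong is that many different excursions pass through the same square deep inside $S$. The next proposition rules this out.

**Proposition 13.** *Let $R\ge1$ be an integer and suppose $Q(z,8R)\subset S$. In a uniform tour, the expected number of excursions that visit $Q(z,R)$ is at most $\Psi(R)$, where*

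*(a) $\Psi(R)=C$ for the clockwise mechanism;*

*(b) $\Psi(R)=C\log^{16}(2R)$ for an arbitrary mechanism.*

*Proof of (a).* By (4) and Proposition 8, it is enough to bound the expected number of trees of $U^*$ that meet $Q(z^*,2R)$. The root set $K_S$ is disjoint from $Q(z^*,4R)$. So Lemma 9(a) applies on the dual lattice, with $K=K'=K_S$. ∎

**Clusters and arbitrary mechanisms.** For (b) we may assume that $R$ is large, since a tour visits $Q(z,R)$ only $4(2R+1)^2$ times. Put
$$L=\log R,\qquad\eta=\lceil R/L^2\rceil,\qquad P=(z+\eta\mathbb Z^2)\cap Q(z,4R),$$
so that $|P|\le CL^4$.

Given a unicycle $(U,x,e)$, direct $U$ toward $x$. The *cluster* of a site $u$ is the set of points of $P$ whose path to $x$ contains $u$. Let $\mathcal F(U,x)$ be the family of nonempty clusters. It records the order in which the points of $P$ merge, but not where they merge. We say that a site *attaches* to a subtree of $U$ at the first vertex of that subtree on its path toward it.

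**Lemma 14.** *To each possible family $\mathcal F$ one can assign a point $a(\mathcal F)\in P$ with the following property. With probability at least $1-R^{-2}$, a uniform spanning tree $U$ of $S$ satisfies*
$$|a(\mathcal F(U,x))-x|\le R/3\quad\text{for all }x\in Q(z,2R).\tag{7}$$

*Proof.* Let $\ell=10\eta\lceil ML\rceil$, where $M$ is a large constant. Call $U$ *good* if each of its paths in $Q(z,3R)$ whose endpoints are at distance $\ell$ has a point of $P$ attached at an interior vertex.

Fix endpoints $w,w'$ at distance $\ell$, and condition on the path $\gamma\subset Q(z,3R)$ between them. For $1\le i<\lceil ML\rceil$, choose a vertex of $\gamma$ at distance $10\eta i$ from $w$, and a point $a_i\in P$ within $\eta$ of it. The squares $Q(a_i,3\eta)$ are disjoint and avoid $w$ and $w'$.

Generate the rest of $U$ from stacks, as in (F1). Consider the event that the walk from $a_i$, if run first, hits $\gamma$ before leaving its square. These events use disjoint stacks, so they are independent. Each has probability at least $c_0$ by (F3), and each makes $a_i$ attach at an interior vertex of $\gamma$. Hence $U$ fails to be good with probability at most $(7R)^4(1-c_0)^{ML-1}$. For large $M$ this is at most $R^{-2}$.

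To define $a(\mathcal F)$, start with $P_0=P$. If some point of $P_i$ lies in no smaller cluster, take it as $a(\mathcal F)$ and stop. Otherwise $P_i$ is the disjoint union of at least two maximal proper subclusters. Let $P_{i+1}$ be a smallest one, breaking ties by a fixed rule. This stops at some index $k\le\log_2|P|$.

Let $u_i$ be the first common vertex of the paths from $P_i$ to $x$. Then $u_k=a(\mathcal F)$. No point of $P$ attaches at an interior vertex of the path from $x$ to $u_0$. By the maximality of $P_{i+1}$, the same holds for the path from $u_i$ to $u_{i+1}$. For large $R$ we have $\ell(1+\log_2|P|)\le R/3$. So if $U$ is good, induction shows that each of these $k+1$ paths stays within distance $\ell$ of its starting point. This proves (7). ∎

**Lemma 15.** *In a uniform tour, the expected number of steps that start in $Q(z,2R)$ and change $\mathcal F$ is at most $CL^{16}$.*

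*Proof.* By (4), we must bound the expected number of directed edges $(x,y)$, with $x\in Q(z,2R)$, for which a step from $x$ to $y$ changes $\mathcal F(U,x)$. Here $U$ is a uniform spanning tree of $S$, so the mechanism plays no further role.

Let $\Sigma$ be the smallest subtree of $U$ containing $P$. Its *nodes* are the points of $P$ and its vertices of degree at least three; there are at most $2|P|$ of them. Removing the nodes cuts $\Sigma$ into *segments*. Let $m(x)$ be the vertex where $x$ attaches to $\Sigma$.

Let $Y$ be the cluster of $y$ before the step. The step changes the cluster of $y$ to $P$, removes $Y$ from the clusters of the other vertices on the path from $y$ to $x$, and changes no other cluster. If $Y$ is $\emptyset$ or $P$, then $\mathcal F$ is unchanged. Otherwise $y\in\Sigma$ and $y\ne m(x)$.

Suppose $y$ and $m(x)$ lie in one segment. Then the affected clusters take values in $\{\emptyset,Y,P\setminus Y,P\}$, both before and after the step. The two nodes at the ends of the segment keep their clusters $Y$ and $P\setminus Y$, and $P$ is always a cluster. So $\mathcal F$ is again unchanged. Three cases remain, all with $y\in\Sigma$.

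*Case 1: $y$ is a node.* There are at most $8|P|$ such edges.

*Case 2: $m(x)$ is a node.* Condition on $\Sigma$ and fix a node $m$. By (F1), the expected number of edges $(x,y)$ with $y\in\Sigma$ and $m(x)=m$ is at most
$$\sum_{y\in\Sigma}\ \sum_{x\in S,\ x\sim y}\mathbb P_x(\text{random walk on }S\text{ first enters }\Sigma\text{ at }m).$$
By reversibility this sum is the degree of $m$ in $S$. So this case contributes at most $8|P|$.

*Case 3: $y$ and $m(x)$ lie in different segments.* Then some node lies between them. Choose $a\in P$ beyond $y$ and $a'\in P$ beyond $m(x)$, as seen from this node. Let $b$ be the node itself if it lies in $P$, and otherwise a point of $P$ on a third branch at the node. Let $\gamma$ be the path from $a$ to $b$. Let $\beta$ be the path from $a'$ to $\gamma$, without its last vertex. Then $y\in\gamma$, and the path from $x$ to $\gamma$ meets $\beta$.

There are at most $CL^{12}$ triples $(a,b,a')$ with $a\neq b$. It therefore suffices to show that, for each fixed triple, the expected number of edges $(x,y)$ with these last two properties is at most $CL^4$. Given $\gamma$ and $\beta$, this expectation is
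$$\sum_{y\in\gamma}\ \sum_{x\in Q(z,2R),\ x\sim y}\mathbb P_x(\text{random walk on }S\text{ hits }\beta\text{ before }\gamma).\tag{8}$$

Recall that for disjoint sets $V,W$, the sum $\sum_{y\in V}\sum_{x\sim y}\mathbb P_x(\text{hit }W\text{ before }V)$ is the effective conductance between them. It increases with both sets. The walks in (8) that leave $Q(z,3R)$ before being stopped thus contribute at most the conductance between $Q(z,2R+1)$ and $Q(z,3R)^c$, which is bounded.

The other walks hit $\beta\cap Q(z,3R)$. For $w\notin\gamma$, call $Q(w,\frac12\operatorname{dist}(w,\gamma))$ a *Whitney square*. The conductance in $\mathbb Z^2$ between $\gamma$ and any Whitney square is bounded. So (8) is at most $C(1+n)$, where $n$ is the least number of Whitney squares covering $\beta\cap Q(z,3R)$.

The sites of $Q(z,3R)$ at distance at least $\eta/20$ from $\gamma$ are covered by $C(R/\eta)^2\le CL^4$ Whitney squares. For each $j\geq 0$ with $2^j<\eta/20$, put
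$$V_j=\{w\in Q(z,3R):2^j\le\operatorname{dist}(w,\gamma)<2^{j+1}\}.$$
Given $\gamma$, the path $\beta$ is contained in a random walk from $a'$ stopped at $\gamma$. The diameter of $\gamma$ is at least $\eta$. So by (F3), whenever this walk is at a site $w\in V_j$, it is stopped before leaving $Q(w,6\cdot2^j)$ with probability at least $c_0$.

The visits to $V_j$ are therefore covered by a number of such squares whose mean is at most $1/c_0$. The part of $V_j$ in one such square is covered by boundedly many Whitney squares. Summing over $j$ gives $\mathbb En\le C(L^4+L)$, as required. ∎

*Proof of Proposition 13(b).* An excursion starts at depth $1$. If it visits $Q(z,R)$, it contains a passage from distance $2R$ to distance $R$ from $z$ that stays in $Q(z,2R)$. The two ends of this passage are at least $R$ apart. So either (7) fails for the tree at one of its ends, or $\mathcal F$ changes during the passage.

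By (4) and Lemma 14, the expected number of states with the walker in $Q(z,2R)$ for which (7) fails is at most $4(4R+1)^2R^{-2}$. Lemma 15 bounds the number of changes. Distinct excursions give disjoint passages, and the result follows. ∎

**Corollary 16.** *With $\Psi$ as in Proposition 13, for every $v$ and every $t\ge1$,*
$$A_{N,v}(t)\le C\,\Psi(\lceil\sqrt t\,\rceil)\,N^{5/4}t^{-5/8}.$$

*Proof.* For bounded $t$, use $A_{N,v}(t)\le\mathbb E|\gamma_v|$ and (1). For $t>4N^2$ the left side is zero. Otherwise put $R=\lceil\sqrt t\,\rceil$, fix $S$, and let $n_S$ be the number of its sites of depth at most $11R$.

The excursions that stay at depth less than $10R$ have total duration at most $4n_S$. So at most $4n_S/t$ of them have duration at least $t$.

Every other excursion visits a site $w$ of depth exactly $10R$. It then visits $Q(z,R)$ for each of the $(2R+1)^2$ sites $z\in Q(w,R)$, and these sites have depth between $9R$ and $11R$. By Proposition 13, the expected number of such excursions is at most $\Psi(R)n_S/R^2$.

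Finally, an excursion of duration at least $t$ requires $|S|\ge t/4$. For large $t$ this forces $S\not\subset Q(v,11R/100)$. Now apply Proposition 5, and then Proposition 12(a) with $r=11R$. ∎

It remains to deduce the two theorems.

*Proof of Theorem 2.* The upper bound is Corollary 16, averaged over $v$.

For the lower bound, let $v$ be central and $1\le R\le cN$. Suppose $y\in S$ has depth at most $3R$. The face $y^*$ belongs to $B(f)$ for some boundary face $f$, and $y^*$ is within $3R$ of the infinite connected set $K_S$. By (F1) and (F3), its root $f$ is within $9R$ of it with probability at least $c_0$, given $S$. Each root has at most $(19R)^2$ faces within that distance. So Proposition 12(b) gives
$$\int\sum_f\min\bigl(|B(f)|,(19R)^2\bigr)\,d\mu_v\ge cN^{5/4}R^{3/4},\tag{9}$$
where $f$ runs over the boundary faces and $U$ is the restriction of $F$ to $S$.

Put $n(k)=\int\#\{f:|B(f)|\ge k\}\,d\mu_v$. The left side of (9) is $\sum_{k\le(19R)^2}n(k)$. By (3) and Propositions 5 and 8,
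$$n(1)=\mathbb E|\gamma_v|,\qquad n(k)=A_{N,v}(4k-4)\quad(k\ge2).$$
Hence $n(k)\le CN^{5/4}k^{-5/8}$, and the terms with $k\le\theta R^2$ sum to at most $C\theta^{3/8}N^{5/4}R^{3/4}$. Fix $\theta>0$ so small that this is at most half the right side of (9). Since $n$ is nonincreasing, the remaining terms give
$$n(\lfloor\theta R^2\rfloor+1)\ge cN^{5/4}R^{-5/4}.$$

Given an integer $1\le t\le cN^2$, with $c$ small enough, take $R=\lceil\sqrt{t/\theta}\,\rceil$. Then
$$A_{N,v}(t)\ge n(t+1)\ge n(\lfloor\theta R^2\rfloor+1)\ge cN^{5/4}t^{-5/8}.$$
A positive fraction of all sites are central, so the same bound holds for $A_N(t)$. Dividing by $A_N(1)\asymp N^{5/4}$ gives the tail of $D$. The statement about visited sites follows because their number lies between $D/4$ and $D$. ∎

*Proof of Theorem 3.* The tail bound follows from Corollaries 6 and 16. Summing it against $t^{q-1}$ over $t\le4N^2$ gives the upper bound on the moments.

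For $q\le5/8$, the lower bound holds because $D\ge1$. For $5/8<q\le1$, Corollary 6 gives
$$\mathbb E_N[D^q]\ge(4N^2)^{q-1}\mathbb E_N[D]\ge cN^{2q-5/4}.$$
For $q>1$, put $\lambda=(3/8)/(q-5/8)$. By Hölder's inequality and the upper bound at $q=5/8$,
$$cN^{3/4}\le\mathbb E_N[D]\le\mathbb E_N[D^{5/8}]^{1-\lambda}\,\mathbb E_N[D^q]^{\lambda}\le N^{o(1)}\,\mathbb E_N[D^q]^{\lambda}.$$
Since $3/(4\lambda)=2q-5/4$, this completes the proof. ∎
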